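\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{\textbf{The optimal fourth moment theorem,\\ uniformly in the order of the chaos}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a unit-variance element of the $q$th Wiener chaos, and let $\M(F)$ be the larger of the absolute values of its third and fourth cumulants. We prove that the total variation distance from $F$ to the standard Gaussian law lies between $c\,q9^{-q}\M(F)$ and $C\,\M(F)$, where $c$ and $C$ are absolute constants. Both bounds have the best possible order in $q$. The factor $q9^{-q}$ can be removed when the fourth cumulant is at most $e^{-\beta q}$ for a fixed $\beta>8/3$, and the value $8/3$ is sharp. We also treat random vectors, and give an application to Hermite variations of growing order.
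\end{abstract}

\section{Introduction and main results}

Let $X$ be an isonormal Gaussian process over an infinite-dimensional real separable Hilbert space. We write $\CC_q$ for its $q$th Wiener chaos and $N$ for a standard Gaussian random variable. If $q\geq2$ and $F\in\CC_q$ has unit variance, then the third and fourth cumulants of $F$ are $\kappa_3(F)=E[F^3]$ and $\kappa_4(F)=E[F^4]-3>0$. Put
\[
\M(F)=\max\{|\kappa_3(F)|,\kappa_4(F)\}.
\]
This paper determines how the constants in the second half of the following statement depend on $q$.

\begin{thm}[Fourth moment theorem and its optimal form \cite{NuPe,NP09,NP15}]\label{t:old}
Fix $q\geq2$ and let $F_n\in\CC_q$ have unit variance. Then $F_n\to N$ in law if and only if $\kappa_4(F_n)\to0$, and
\begin{equation}\label{e:sqrt}
d_{TV}(F_n,N)\leq \tfrac{2}{\sqrt3}\sqrt{\kappa_4(F_n)}.
\end{equation}
If $F_n\to N$ in law, there are constants $0<c<C<\infty$, which may depend on $q$ and on the sequence, such that
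\begin{equation}\label{e:old}
c\,\M(F_n)\leq d_{TV}(F_n,N)\leq C\,\M(F_n).
\end{equation}
\end{thm}

Here $d_{TV}(F,N)$ is the supremum of $|P[F\in B]-P[N\in B]|$ over Borel sets $B$. Restricting $B$ to half-lines gives the Kolmogorov distance $d_{Kol}$.

\medskip

Estimate \eqref{e:old} is due to Nourdin and Peccati \cite{NP15}, after its counterpart for smooth test functions in \cite{BBNP}. It has since been extended in several directions. Ebina, Nourdin and Peccati \cite{ENP} proved that $\M(F_n)$ is also the rate of convergence of the densities in Sobolev norms. Chen \cite{Chen} treated vectors in smooth distances. Chen, Chen and Liu \cite{CCL} treated vectors in Sobolev norms and in the total variation, Kolmogorov and Wasserstein distances. The work closest to ours is that of Mansanarez, Poly and Swan \cite{MPS}, who obtained non-asymptotic Edgeworth expansions of every order in total variation and recovered \eqref{e:old} from them; see \cite{Man} for finite sums of chaoses.

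In all these results the constants depend on $q$. The proofs rely on hypercontractivity or on contraction estimates to control moments of order higher than four, and these tools cost factors at least exponential in $q$. One therefore has to choose between \eqref{e:sqrt}, which is uniform in $q$ but may lose a square root, and \eqref{e:old}, which has the right rate but gives no information when $q$ varies. Our main result removes this alternative.

\begin{thm}[Optimal fourth moment theorem for all orders]\label{t:main}
There are absolute constants $0<c<C<\infty$ such that, for every $q\geq2$ and every $F\in\CC_q$ with $E[F^2]=1$,
\begin{equation}\label{e:main}
c\,q\,9^{-q}\,\M(F)\leq d_{Kol}(F,N)\leq d_{TV}(F,N)\leq C\,\M(F).
\end{equation}
For every $q$, both bounds are attained up to absolute multiplicative constants.
\end{thm}

In particular, \eqref{e:old} cannot hold with two absolute constants for all $F$. The next theorem identifies the range in which it does, and describes what happens outside that range. For $t>0$, set
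\[
\Phi_q(t)=\min_{2\leq p\leq4}\,(p-1)^{pq/2}\,(9^{-q}t)^{p/4}.
\]

\begin{thm}[The threshold $8/3$]\label{t:thr}
Let $q\geq2$ and let $F\in\CC_q$ have unit variance. Below, $c$ and $C$ are absolute positive constants.
\begin{enumerate}
\item[(a)] For every $\eta>0$ there is $c(\eta)>0$, depending only on $\eta$, such that
\[
\kappa_4(F)\leq e^{-(\frac83+\eta)q}\quad\Longrightarrow\quad d_{Kol}(F,N)\geq c(\eta)\,\M(F).
\]
\item[(b)] In all cases, $d_{Kol}(F,N)\geq c\,q^{-4}\,\Phi_q(\kappa_4(F))$.
\item[(c)] For every $0<t\leq c\,9^q/q$ there is a unit-variance $F_t\in\CC_q$ with $t\leq\kappa_4(F_t)\leq2t$ and $d_{TV}(F_t,N)\leq C\,q\,\Phi_q(t)$.
\end{enumerate}
\end{thm}

To read (b) and (c), write $\Phi_q(e^{-\beta q})=\exp(q\min_{[2,4]}\xi)$, where
\[
\xi(p)=\tfrac p2\log(p-1)-\tfrac p4(\beta+\log9).
\]
This function is convex on $[2,4]$, with $\xi(4)=-\beta$ and $\xi'(4)=\frac23-\frac\beta4$. Hence $\Phi_q(t)=t$ for $t\leq e^{-8q/3}$. For fixed $\beta<8/3$ and $t=e^{-\beta q}$, on the other hand, the ratio $\Phi_q(t)/t$ tends to zero exponentially fast as $q\to\infty$. By (c), \emph{the constant $8/3$ in (a) cannot be lowered.} By (a), estimate \eqref{e:old} holds for $F_n\in\CC_{q_n}$ whenever
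\[
\liminf_{n\to\infty}\ q_n^{-1}\log\big(1/\kappa_4(F_n)\big)>8/3,
\]
a condition that is automatic in the setting of \eqref{e:old}.

\medskip

The upper bound in \eqref{e:main} comes from a stronger statement, valid in any dimension. Let $F=(F_1,\dots,F_m)$ have components in $\CC_q$ and identity covariance matrix. Put
\[
\kappa(F)=\sup_{|\theta|=1}\kappa_4(\theta\cdot F),\qquad \M(F)=\sup_{|\theta|=1}\M(\theta\cdot F).
\]
Let $P_F$ be the law of $F$, let $\gamma$ be the standard Gaussian measure on $\R^m$, and let $H_\alpha$ be the multivariate Hermite polynomials. We also write $N$ for a vector with law $\gamma$.

\begin{thm}[Uniform one-term expansion]\label{t:vec}
Let $\gamma_F=\big(1+\sum_{|\alpha|=3}\frac{E[F^\alpha]}{\alpha!}H_\alpha\big)\gamma$. There is a constant $C(m)$, independent of $q$ and $F$, such that
\begin{equation}\label{e:edge}
\int_{\R^m}(1+|x|)^4\,|P_F-\gamma_F|(dx)\leq C(m)\,\kappa(F).
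\end{equation}
Moreover, with $c$ as in Theorem \ref{t:main}, one has $c\,q9^{-q}\M(F)\leq d_{TV}(F,N)\leq C(m)\M(F)$ and
\begin{equation}\label{e:weight}
\M(F)\leq\int_{\R^m}(1+|x|)^4\,|P_F-\gamma|(dx)\leq C(m)\,\M(F).
\end{equation}
\end{thm}

Thus, in total variation with a quartic weight, the optimal fourth moment theorem is uniform in $q$ on both sides. For $m=1$, without the weight and with a constant depending on $q$, inequality \eqref{e:edge} is the first case of \cite[Theorem 1.2]{MPS}. We do not determine the best numerical constants, the endpoint $\eta=0$ in Theorem \ref{t:thr}(a), or the exact power of $q$ in (b) and (c).

\medskip

From \cite{MPS}, which builds on the spectral approach of \cite{Led,ACP}, we borrow the idea of playing the Hermite rank of a test function against the bounded spectrum of $\|DF\|^2$. Localized integration by parts is a standard tool of Malliavin calculus, see for instance \cite{BC}. The new ingredient is the localizing variable $V$ of Section \ref{ss:env}, similar in spirit to Peetre's maximal function \cite{Pee}. It allows us to prove the upper bound without hypercontractivity. For the lower bounds we combine it with the logarithmic Sobolev inequality and with complex hypercontractivity.

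Section \ref{s:pre} collects the preliminaries, Section \ref{s:proof} contains the proofs, and Section \ref{s:app} deals with Hermite variations.

\section{Notation and preliminaries}\label{s:pre}

Constants $c,C$ may change from line to line. Unless otherwise indicated they depend only on $m$, so they are absolute when $m=1$. We write $a\asymp b$ if $ca\leq b\leq Ca$. The class $\cS$ consists of the smooth functions whose derivatives of all orders have polynomial growth.

\subsection{Hermite polynomials and cumulants}

Let $H_k$ be the monic Hermite polynomials and $H_\alpha(x)=\prod_iH_{\alpha_i}(x_i)$. If $F$ is centered with identity covariance, then $E[H_\alpha(F)]$ vanishes for $|\alpha|\in\{1,2\}$ and equals $E[F^\alpha]$ for $|\alpha|=3$. For $|\theta|=1$ and $k\in\{3,4\}$,
\[
\kappa_k(\theta\cdot F)=E[H_k(\theta\cdot F)]=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\theta^\alpha E[H_\alpha(F)].
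\]
Since all norms on the homogeneous polynomials of degree $k$ are equivalent,
\begin{equation}\label{e:pol}
|E[H_\alpha(F)]|\leq C\M(F)\ \ \text{if }|\alpha|=3,\qquad |E[H_\alpha(F)]|\leq C\kappa(F)\ \ \text{if }|\alpha|=4.
\end{equation}
For a function $g$ on $\R^m$ with polynomial growth, set
\[
\hat g_\alpha=\frac{E[g(N)H_\alpha(N)]}{\alpha!},\qquad \bar g=g-\sum_{|\alpha|\leq4}\hat g_\alpha H_\alpha .
\]

\subsection{Iterated Stein equations}

Let $\cA=\sum_{i=1}^m(x_i\partial_i-\partial_{ii})$. Note that $\partial_{ij}\cA=(\cA+2)\partial_{ij}$.

\begin{lem}\label{l:res}
Let $g\in\cS$ satisfy $|g(x)|\leq(1+|x|)^5$. There are $\phi_n\in\cS$ such that $\phi_0=\bar g$, $\cA\phi_{n+1}=\phi_n$ for $n\geq0$, and
\[
|\partial^\beta\phi_n(x)|\leq C\,(2/9)^n(1+|x|)^{10}\qquad\text{whenever }|\beta|\leq4\text{ and }|\beta|<2n.
\]
\end{lem}

\begin{proof}
We have $|\bar g(x)|\leq C(1+|x|)^5$. Let $g_s(x)=E[\bar g(e^{-s}x+\sqrt{1-e^{-2s}}N)]$, so that $\partial_sg_s=-\cA g_s$. Gaussian integration by parts gives, for $|\beta|\leq5$,
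\[
|\partial^\beta g_s(x)|=\frac{\big|E[\bar g(e^{-s}x+\sqrt{1-e^{-2s}}N)H_\beta(N)]\big|}{(e^{2s}-1)^{|\beta|/2}}\leq\frac{C(1+|x|)^5}{(e^{2s}-1)^{|\beta|/2}}.
\]
For $s\geq1$ and $|\beta|=5$, this is at most $Ce^{-5s}(1+|x|)^5$. For $|\beta|\leq4$ one has $E[\partial^\beta g_s(N)]=0$, whence $|\partial^\beta g_s(x)|\leq E|\partial^\beta g_s(x)-\partial^\beta g_s(N)|$. The mean value theorem and downward induction on $|\beta|$ yield $|\partial^\beta g_s(x)|\leq Ce^{-5s}(1+|x|)^{10-|\beta|}$ for $s\geq1$. Altogether,
\[
|\partial^\beta g_s(x)|\leq C\,s^{-|\beta|/2}e^{-9s/2}(1+|x|)^{10},\qquad s>0,\ |\beta|\leq4.
\]
For $n\geq1$, define $\phi_n=\int_0^\infty\frac{s^{n-1}}{(n-1)!}\,g_s\,ds$. Integrating the last estimate gives the announced bound. The identity
\[
\partial^\beta g_s(x)=e^{-|\beta|s}E[\partial^\beta\bar g(e^{-s}x+\sqrt{1-e^{-2s}}N)]
\]
shows that $\phi_n\in\cS$, and integration by parts in $s$ gives $\cA\phi_{n+1}=\phi_n$.
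\end{proof}

\subsection{Gaussian analysis}

We refer to \cite{NPbook} for background. Condition $F$ on the first $\ell$ Gaussian coordinates and renormalize its covariance. The resulting variables have components in $\CC_q$ and converge to $F$ in every $L^p$. Their cumulants converge, and so do the expectations of smooth compactly supported test functions. When $m=1$ their Kolmogorov distances to $N$ converge too, because $F$ has no atoms. To prove our general inequalities, we may thus assume that \emph{$F$ is a polynomial on a Gaussian space $\R^\ell$} (replacing $\eta$ by $\eta/2$ in Theorem \ref{t:thr}(a)). No constant will depend on $\ell$.

Let $D$ be the gradient on $\R^\ell$ and $L=\Delta-x\cdot D$. Let $J_k$ be the projection onto $\CC_k$, with $J_k=0$ for $k<0$. We use the rescaled operators
\[
\nabla=q^{-1/2}D,\qquad A=-q^{-1}L.
\]
Then $E[U\,AW]=E\langle\nabla U,\nabla W\rangle$ for $W\in\cS$ and for locally Lipschitz $U$ such that $U$ and $\nabla U$ have polynomial growth. Since $AF_i=F_i$,
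\begin{equation}\label{e:ibp}
E[F_iU]=E\langle\nabla F_i,\nabla U\rangle.
\end{equation}
If $U$ is a polynomial of degree at most $2q$, its chaotic expansion shows that
\begin{equation}\label{e:bern}
E|\nabla^kU|^2\leq2^kE[U^2],\qquad \|(A+2)U\|_2\leq4\|U\|_2,
\end{equation}
where $|\cdot|$ is the Hilbert--Schmidt norm. Define the matrices $\Gamma_{ij}=\langle\nabla F_i,\nabla F_j\rangle$ and $Y=\Gamma-I$. The chain rule reads
\begin{equation}\label{e:chain}
A[\phi(F)]=(\cA\phi)(F)-\sum_{k,l}\partial_{kl}\phi(F)\,Y_{kl},\qquad\phi\in\cS.
\end{equation}

\subsection{Some inequalities}

We shall use four published results.

\begin{prop}\label{p:known}
\begin{enumerate}
\item[(i)] {\rm\cite[Lemma 5.2.4]{NPbook}} If $F\in\CC_q$ has unit variance, then $E[(|\nabla F|^2-1)^2]\leq\kappa_4(F)/3$.
\item[(ii)] {\rm\cite[Section 2.8]{NPbook}} If $U\in\CC_q$ and $p\geq2$, then $\|U\|_p\leq(p-1)^{q/2}\|U\|_2$.
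\item[(iii)] {\rm\cite{Gross}} For $u$ in the Gaussian Sobolev space $\mathbb D^{1,2}$,
\[
\Ent(u^2):=E[u^2\log u^2]-E[u^2]\log E[u^2]\leq2E|Du|^2=2q\,E|\nabla u|^2.
\]
\item[(iv)] {\rm\cite{Wei}} The operator $Q_z=\sum_kz^kJ_k$ is a contraction of complex $L^4$ whenever $z\in\mathbb C$ satisfies both inequalities $|z\pm i/\sqrt3|\leq2/\sqrt3$.
\end{enumerate}
\end{prop}

Statement (iv) passes from $\R$ to $\R^\ell$ by Fubini's theorem. We also need the classical value of the best $L^2$--$L^4$ constant on a chaos.

\begin{lem}\label{l:ak}
Let $a_k=E[H_k(N)^4]/k!^2$. Then $E[U^4]\leq a_kE[U^2]^2$ for $U\in\CC_k$, and
\[
a_k=\sum_{a+b+c=k}\Big(\frac{k!}{a!\,b!\,c!}\Big)^2\asymp\frac{9^k}{k+1}.
\]
In particular, $a_q-3\asymp9^q/q$ for $q\geq2$.
\end{lem}

\begin{proof}
For $U=I_k(f)$ we have $E[U^2]=k!\|f\|^2$, and the product formula gives
\[
E[U^4]=\sum_{r=0}^kr!^2\binom kr^4(2k-2r)!\,\|f\widetilde\otimes_rf\|^2.
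\]
Also $\|f\widetilde\otimes_rf\|\leq\|f\|^2$, with equality when $f$ is a tensor power. This proves the inequality, with $a_k=\sum_j\binom kj^2\binom{2j}j$. Vandermonde's identity turns this into the stated sum, which is the mean of $|1+e^{is}+e^{it}|^{2k}$ over the torus. The function $|1+e^{is}+e^{it}|^2$ has a unique maximum, nondegenerate and equal to $9$, so Laplace's method applies. Finally, $a_q\geq a_2=15$.
\end{proof}

\begin{lem}\label{l:K}
The operator $K=\sum_{j=0}^{10}\binom{10}j3^jJ_{q-2j}$ is the identity on $\CC_q$, and
\[
\|KU\|_4\leq C\,3^{q/2}q^{-1/4}\|U\|_2,\qquad \|KU\|_4\leq C\,3^{q/2}q^{-11/2}\|U\|_4.
\]
\end{lem}

\begin{proof}
The first bound follows from Lemma \ref{l:ak}. For the second, consider the ellipse
\[
z=(\sqrt2\cos t+i\sin t)/\sqrt3,\qquad 0\leq t\leq2\pi.
\]
On it, $3|z\pm i/\sqrt3|^2=4-(\sin t\mp1)^2\leq4$, so $Q_z$ is a contraction of $L^4$. Moreover $3|z|^2=1+\cos^2t$ and $|1+3z^2|\leq3|\cos t|$. By Cauchy's formula,
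\[
KU=\frac1{2\pi i}\oint(1+3z^2)^{10}z^{-q-1}Q_zU\,dz.
\]
Hence the norm of $K$ on $L^4$ is at most
\[
C\,3^{q/2}\int_0^{2\pi}|\cos t|^{10}(1+\cos^2t)^{-q/2}\,dt\leq C\,3^{q/2}q^{-11/2}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{s:proof}

Throughout this section, $\kappa=\kappa(F)$.

\subsection{An envelope for the Malliavin matrix}\label{ss:env}

The entries of $Y$ are polynomials of degree at most $2q-2$. Define
\[
V=\Big(\sum_{k\geq0}4^{-k}|\nabla^kY|^2\Big)^{1/2},\qquad G=\frac{1+|F|}{\sqrt{1+V}}.
\]
The sum is finite. As $Y_{11}$ has degree exactly $2q-2$, the term $k=2q-2$ is a positive constant. Thus $V$ is bounded away from zero and $V\in\cS$.

\begin{lem}\label{l:env}
Pointwise, $|Y|\leq V$, $|\nabla Y|\leq2V$ and $|\nabla V|\leq2V$. For every integer $j\geq0$,
\begin{equation}\label{e:mom}
E[G^jV^2]\leq C(j,m)\,\kappa.
\end{equation}
If $m=1$, then $E[V^2]\leq\kappa$.
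\end{lem}

\begin{proof}
The first two bounds are clear. The third follows from
\[
V|\nabla V|\leq\sum_k4^{-k}|\nabla^kY|\,|\nabla^{k+1}Y|\leq V\cdot2V.
\]
By \eqref{e:bern}, $E[V^2]\leq2E|Y|^2$. Proposition \ref{p:known}(i), applied to $\theta\cdot F$, gives $E[(\theta^TY\theta)^2]\leq\kappa/3$ for $|\theta|=1$. By polarization $E[V^2]\leq C\kappa$, and $E[V^2]\leq2\kappa/3$ if $m=1$.

Now fix $i$ and $j\geq1$. Put $G_i=|F_i|/\sqrt{1+V}$ and $\omega=V^2(1+V)^{-j}$. We have $|\nabla\omega|\leq(4+2j)\omega$ and $|\nabla F_i|^2\leq1+V$. Applying \eqref{e:ibp} with $U=F_i^{2j-1}\omega$, we obtain
\[
E[G_i^{2j}V^2]=E[F_i^{2j}\omega]\leq(2j-1)E[G_i^{2j-2}V^2]+(4+2j)E[G_i^{2j-1}V^2].
\]
By Young's inequality, the right-hand side is at most $\frac12E[G_i^{2j}V^2]+C(j)E[V^2]$. All terms are finite, so $E[G_i^{2j}V^2]\leq2C(j)E[V^2]$. Since $G\leq1+\sum_iG_i$, this proves \eqref{e:mom}.
\end{proof}

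Since $(1+V)^2\leq25V^2$ for $V\geq1/4$, estimate \eqref{e:mom} implies
\begin{equation}\label{e:two}
E\big[(1+|F|)^{20}V^2\one_{\{V\leq1/2\}}\big]\leq C\kappa,\qquad E\big[(1+|F|)^4\one_{\{V\geq1/4\}}\big]\leq C\kappa.
\end{equation}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and set $w=\chi(V)$. As $\nabla w$ vanishes unless $1/4\leq V\leq1/2$,
\begin{equation}\label{e:gradw}
|\nabla w|\leq CV^2\one_{\{V\leq1/2\}}.
\end{equation}

\subsection{The upper bound}

The next estimate drives both the upper and the lower bounds.

\begin{prop}\label{p:key}
If $g\in\cS$ and $|g(x)|\leq(1+|x|)^5$, then $|E[w\,\bar g(F)]|\leq C\kappa$.
\end{prop}

\begin{proof}
Let $\phi\in\cS$ and let $U$ be a polynomial on $\R^\ell$. Integrate by parts in $E[wU\,A[\phi(F)]]$ and in $E[w\phi(F)\,AU]$, subtract, and use \eqref{e:chain}. This gives
\begin{equation}\label{e:step}
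E[wU(\cA\phi)(F)]=E[w\,\phi(F)\,AU]+\sum_{k,l}E[wU\,\partial_{kl}\phi(F)Y_{kl}]+\mathcal R(\phi,U),
\end{equation}
where
\[
\mathcal R(\phi,U)=E\big[U\langle\nabla w,\nabla[\phi(F)]\rangle-\phi(F)\langle\nabla w,\nabla U\rangle\big].
\]
Take $\phi_n$ from Lemma \ref{l:res}. For $n\geq1$, set
\[
U^{(n)}_{ij}=(A+2)^{n-1}Y_{ij},\qquad S_n=\sum_{i,j}E\big[w\,\partial_{ij}\phi_n(F)\,U^{(n)}_{ij}\big].
\]
By \eqref{e:bern},
\begin{equation}\label{e:Un}
\|U^{(n)}_{ij}\|_2+\|\nabla U^{(n)}_{ij}\|_2\leq C\,4^n\sqrt\kappa.
\end{equation}
Together with Lemma \ref{l:res}, this shows that $S_n\to0$.

\smallskip
\emph{Step 1: reduction to $S_1$.} Formula \eqref{e:step} with $\phi=\phi_1$ and $U=1$ gives
\[
E[w\bar g(F)]=S_1+\mathcal R(\phi_1,1).
\]
On $\{V\leq1/2\}$ we have $|\nabla F_i|^2\leq3/2$. Hence $|\mathcal R(\phi_1,1)|\leq C\kappa$, by Lemma \ref{l:res}, \eqref{e:gradw} and \eqref{e:two}.

\smallskip
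\emph{Step 2: telescoping.} Since $\partial_{ij}\phi_n=(\cA+2)\partial_{ij}\phi_{n+1}$, formula \eqref{e:step} with $\phi=\partial_{ij}\phi_{n+1}$ and $U=U^{(n)}_{ij}$ yields
\[
S_n-S_{n+1}=B_n+\sum_{i,j}\mathcal R\big(\partial_{ij}\phi_{n+1},U^{(n)}_{ij}\big),\qquad
B_n=\sum_{i,j,k,l}E\big[w\,\partial_{ijkl}\phi_{n+1}(F)\,U^{(n)}_{ij}Y_{kl}\big].
\]
Lemma \ref{l:res} controls the second and third derivatives of $\phi_{n+1}$ for $n\geq1$, and the fourth derivatives for $n\geq2$. Also $w|Y|+|\nabla w|\leq CV\one_{\{V\leq1/2\}}$. By Cauchy--Schwarz, \eqref{e:two} and \eqref{e:Un}, each $\mathcal R$-term, and each $|B_n|$ with $n\geq2$, is bounded by
\[
C\,(2/9)^n\,\big\|(1+|F|)^{10}V\one_{\{V\leq1/2\}}\big\|_2\cdot4^n\sqrt\kappa\leq C\,(8/9)^n\kappa.
\]
Summing over $n$, we get $|S_1|\leq|B_1|+C\kappa$.

\smallskip
\emph{Step 3: the term $B_1$.} On $\{V<1\}$ the matrix $\Gamma$ is invertible, and $\|\Gamma^{-1}\|_{op}\leq2$ on $\{V\leq1/2\}$. Fix $i,j,k,l$, and put
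\[
\psi=\partial_{ijk}\phi_2,\qquad W_a=w\,(\Gamma^{-1})_{la}Y_{ij}Y_{kl}.
\]
The functions $W_a$, extended by zero, are smooth. By Lemma \ref{l:env} and \eqref{e:gradw},
\[
|W_a|+|\nabla W_a|\leq CV^2\one_{\{V\leq1/2\}}.
\]
Using $\langle\nabla F_a,\nabla[\psi(F)]\rangle=\sum_b\Gamma_{ab}\partial_b\psi(F)$ and then \eqref{e:ibp}, we find
\begin{align*}
E[w\,\partial_l\psi(F)Y_{ij}Y_{kl}]&=\sum_aE\big[W_a\langle\nabla F_a,\nabla[\psi(F)]\rangle\big]\\
&=\sum_aE\big[\psi(F)\big(F_aW_a-\langle\nabla F_a,\nabla W_a\rangle\big)\big].
\end{align*}
Lemma \ref{l:res} gives $|\psi(x)|\leq C(1+|x|)^{10}$. So $|B_1|\leq C\kappa$ by \eqref{e:two}.
\end{proof}

\begin{proof}[Proof of \eqref{e:edge}, \eqref{e:weight} and the upper bounds on $d_{TV}$]
Let $g$ be smooth and compactly supported, with $|g(x)|\leq(1+|x|)^4$. Then
\[
\int g\,d(P_F-\gamma_F)=\sum_{|\alpha|=4}\hat g_\alpha E[H_\alpha(F)]+E[w\,\bar g(F)]+E[(1-w)\,\bar g(F)].
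\]
Each of the three terms is bounded by $C\kappa$ in absolute value. For the first, use \eqref{e:pol}. For the second, use Proposition \ref{p:key}. For the third, use $|\bar g(x)|\leq C(1+|x|)^4$ and the second estimate in \eqref{e:two}. Taking the supremum over $g$ proves \eqref{e:edge}.

By \eqref{e:pol}, $\int(1+|x|)^4|\gamma_F-\gamma|(dx)\leq C\M(F)$. This gives the upper bound in \eqref{e:weight}, and therefore $d_{TV}(F,N)\leq C\M(F)$. The lower bound in \eqref{e:weight} follows by testing against $(\theta\cdot x)^3$ and $(\theta\cdot x)^4$.
\end{proof}

\subsection{The lower bounds}

The lower bound on $d_{TV}$ in Theorem \ref{t:vec} follows from \eqref{e:main} applied to $\theta\cdot F$. So from now on $m=1$ and $\kappa=\kappa_4(F)$. Write $d=d_{Kol}(F,N)$, and recall that
\begin{equation}\label{e:bv}
|E[g(F)]-E[g(N)]|\leq d\int_\R|g'(x)|\,dx
\end{equation}
for Lipschitz $g$ with integrable derivative. Testing \eqref{e:edge} on $(-\infty,0]$ gives
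\[
\Big|P[F\leq0]-\frac12-\frac{\kappa_3(F)}{6\sqrt{2\pi}}\Big|\leq C\kappa .
\]
Hence $\M(F)\leq C(d+\kappa)$, and \emph{it suffices to bound $\kappa$ in terms of $d$}.

\begin{lem}\label{l:trunc}
There is an absolute constant $R_0\geq e$ such that, for all $R\geq R_0$,
\[
\kappa\leq CR^4d+2E\big[F^4\one_{\{|F|>R,\ V>1/4\}}\big].
\]
\end{lem}

\begin{proof}
Fix an even smooth function $\zeta:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $r(x)=x^4(1-\zeta(x/R))$. Then $0\leq r(x)\leq|x|^5/R$, so $|\hat r_k|\leq C/R$ for $k\leq4$. Also $\hat r_3=0$, because $r$ is even. Applying \eqref{e:bv} to $x^4\zeta(x/R)$, we get
\[
\kappa=E[F^4]-E[N^4]\leq CR^4d+\hat r_4\,\kappa+E[w\,\bar r(F)]+E[(1-w)\,\bar r(F)].
\]
Proposition \ref{p:key}, applied to $Rr$, gives $|E[w\,\bar r(F)]|\leq C\kappa/R$. Moreover,
\[
\bar r(x)\leq x^4\one_{\{|x|>R\}}+C(1+|x|)^4/R.
\]
By \eqref{e:two}, the last expectation is therefore at most $E[F^4\one_{\{|F|>R,\,V>1/4\}}]+C\kappa/R$. For $R_0$ large, the terms of order $\kappa/R$ add up to at most $\kappa/2$.
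\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thr}(a)]
Let $R\geq R_0$. On $\{|F|>R,\ 1/4<V\leq R\}$ we have $G^2\geq R/2$, so that $F^4\leq25G^4V^2\leq50G^6V^2/R$. By \eqref{e:mom} and Lemma \ref{l:trunc},
\begin{equation}\label{e:a1}
\kappa\leq CR^4d+C\kappa/R+2E[F^4\one_{\{V>R\}}].
\end{equation}
To estimate the last term, set
\[
\tau=\min\Big(1,\frac{\log_+V}{\log R}\Big),\qquad u=F^2\tau,\qquad I=E[F^3\tau\langle\nabla F,\nabla\tau\rangle].
\]
Since $|\nabla V|\leq2V$, we have $|\nabla\tau|\leq2\cdot\one_{\{V\geq1\}}/\log R$ almost everywhere. On $\{V\geq1\}$, both $F^4$ and $|F|^3|\nabla F|$ are at most $4(G^3+G^4)V^2$. Thus \eqref{e:mom} gives
\[
|I|+E[F^4|\nabla\tau|^2]\leq C\kappa/\log R.
\]
Formula \eqref{e:ibp} with $U=F^3\tau^2$ reads $E[u^2]=3E[F^2\tau^2\Gamma]+2I$. Consequently,
\[
E|\nabla u|^2=4E[F^2\tau^2\Gamma]+4I+E[F^4|\nabla\tau|^2]\leq\frac43E[u^2]+\frac{C\kappa}{\log R}.
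\]
On the other hand, $u$ vanishes outside $\{V>1\}$, and $P[V>1]\leq E[V^2]\leq\kappa$. By Jensen's inequality, $\Ent(u^2)\geq E[u^2]\log(1/\kappa)$. The hypothesis on $\kappa$ and Proposition \ref{p:known}(iii) now yield
\[
\Big(\frac83+\eta\Big)q\,E[u^2]\leq\Ent(u^2)\leq\frac83\,q\,E[u^2]+\frac{Cq\kappa}{\log R}.
\]
So $E[F^4\one_{\{V>R\}}]\leq E[u^2]\leq C\kappa/(\eta\log R)$. Choosing $R$ large in terms of $\eta$ alone, we deduce from \eqref{e:a1} that $\kappa\leq2CR^4d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thr}(b) and of the lower bound in \eqref{e:main}]
If $\kappa\leq e^{-3q}$, both claims follow from part (a), since $\Phi_q(\kappa)\leq\kappa$. Assume that $\kappa>e^{-3q}$.

\smallskip
\emph{Step 1: choice of a truncation level.} By Proposition \ref{p:known}(ii), $E[F^4\one_{\{|F|>R\}}]\leq125^q/R^2$. Lemma \ref{l:trunc} with $R^2=R_0^2+4\cdot125^qe^{3q}$ therefore shows that $d\geq e^{-Cq}$. Define $T>0$ and a new variable $u$ by
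\[
T^2=R_0^2+4\log(1/d),\qquad u=(|F|-T)_+.
\]
Then $T^2\leq Cq$ and $T^4\leq Cd^{-1/2}$. We have $u^2\leq F^2-\min(F^2,T^2)$, and $E[F^2]=E[N^2]$. So \eqref{e:bv} gives
\begin{equation}\label{e:u2}
E[u^2]\leq E[(N^2-T^2)_+]+2T^2d\leq CT^2d.
\end{equation}
Similarly, $P[u>0]\leq P[|N|>T]+2d\leq4d$. Lemma \ref{l:trunc} with $R=2T$ gives
\begin{equation}\label{e:u4}
\kappa\leq Cq^2d+32E[u^4].
\end{equation}

\emph{Step 2: hypercontractivity of the tail.} Put $\mu(p)=E[u^p]$, which is positive because $F$ is unbounded. For $2\leq p\leq4$, formula \eqref{e:ibp} with $U=\operatorname{sign}(F)u^{p-1}$ gives
\[
\mu(p)+T\mu(p-1)=(p-1)E[u^{p-2}\one_{\{u>0\}}\Gamma]=\frac{4(p-1)}{p^2}\,E|\nabla u^{p/2}|^2.
\]
By Proposition \ref{p:known}(iii),
\[
\frac{d}{dp}\log\|u\|_p=\frac{\Ent(u^p)}{p^2\mu(p)}\leq\frac q{2(p-1)}\Big(1+T\,\frac{\mu(p-1)}{\mu(p)}\Big).
\]
The ratio $\mu(p)/\mu(p-1)$ is continuous, and it is nondecreasing because $\mu$ is log-convex. Let $p_0$ be the largest $p\in[2,4]$ at which this ratio is at most $qT$, or $p_0=2$ if there is no such $p$. Integrating over $[p_0,4]$, we obtain
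\[
\|u\|_4\leq\Big(\frac3{p_0-1}\Big)^{(q+1)/2}\|u\|_{p_0}.
\]
Using $\mu(p)\leq qT\mu(p-1)$ at most twice, we have $\mu(p_0)\leq(qT)^2\mu(s)$ for some $s\in[1,2]$. Since $\mu(s)\leq E[u^2]+P[u>0]\leq CT^2d$, it follows that $\mu(p_0)\leq Cq^4d$. Inserting this into \eqref{e:u4}, we get
\begin{equation}\label{e:prof}
\kappa\leq\max_{2\leq p\leq4}\Big(\frac3{p-1}\Big)^{2q}(Cq^4d)^{4/p}.
\end{equation}
Here the term $Cq^2d$ is covered by $p=4$, and multiplicative constants can be moved inside the bracket because $4/p\geq1$. Inequality \eqref{e:prof} says exactly that $\Phi_q(\kappa)\leq Cq^4d$, which is (b).

\smallskip
\emph{Step 3: the case $d\leq q^{-14}$.} Here $q^4d\leq1$. Distinguishing $p\leq8/3$ from $p>8/3$ in \eqref{e:prof}, we find
\[
\kappa\leq C\,9^q(q^4d)^{3/2}+C\,(9/5)^{2q}q^4d\leq C\,\frac{9^q}q\,d.
\]

\emph{Step 4: the case $d>q^{-14}$.} Let $\widetilde F=\max(-T,\min(F,T))$, so that $|F-\widetilde F|=u$. Write $F=K\widetilde F+K(F-\widetilde F)$. By Lemma \ref{l:K} and \eqref{e:u2},
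\[
\kappa\leq E[F^4]\leq C\,9^q\big(q^{-22}T^4+q^{-1}T^4d^2\big)\leq C\,\frac{9^q}q\,T^4d^{3/2}\leq C\,\frac{9^q}q\,d,
\]
where we used $q^{-21}<d^{3/2}$ and $T^4\leq Cd^{-1/2}$. This proves \eqref{e:main}.
\end{proof}

\subsection{Optimality}

Let $X_1,X_2,\dots$ be independent standard Gaussian elements of $\CC_1$. For $F=H_q(X_1)/\sqrt{q!}$, Lemma \ref{l:ak} gives $\M(F)\geq c\,9^q/q$, whereas $d_{TV}(F,N)\leq1$. So the lower bound in \eqref{e:main} is attained up to an absolute constant. Next, let
\[
Z=\frac{H_q(X_1)-H_q(X_2)}{\sqrt{2\,q!}}.
\]
This variable is symmetric, has unit variance, and $\kappa_4(Z)=(a_q-3)/2$. Let $Z_n\in\CC_q$ be the normalized sum of $n$ independent copies of $Z$, independent of $Z$. Then $\kappa_4(Z_n)=\kappa_4(Z)/n$. By Theorem \ref{t:thr}(a), $d_{Kol}(Z_n,N)\geq c\,\M(Z_n)$ for large $n$, with $c$ absolute. This completes the proof of Theorem \ref{t:main}.

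\begin{proof}[Proof of Theorem \ref{t:thr}(c)]
Define $\varepsilon>0$ by $\varepsilon^4\kappa_4(Z)=t$. If the constant $c$ in the statement is small enough, then $\varepsilon\leq1/2$. Take
\[
F_t=\sqrt{1-\varepsilon^2}\,Z_n+\varepsilon Z.
\]
For large $n$ we have $t\leq\kappa_4(F_t)\leq2t$, and $d_{TV}(Z_n,N)\to0$ by \eqref{e:sqrt}. It is thus enough to bound the distance from $\sqrt{1-\varepsilon^2}N+\varepsilon Z$ to $N$, with $N$ independent of $Z$.

Let $f$ be the density of $\sqrt{1-\varepsilon^2}N$, and let $p\in[2,4]$. By Taylor's formula,
\[
\Big\|\frac{f(\cdot+y)+f(\cdot-y)}2-f-\frac{y^2}2f''\Big\|_{L^1(\R)}\leq C\min(y^2,y^4)\leq C|y|^p.
\]
Average this first over $y=\varepsilon Z$, then over a centered Gaussian $y$ of variance $\varepsilon^2$. Both laws are symmetric and have the same variance. Subtracting, and using Proposition \ref{p:known}(ii), we obtain
\[
d_{TV}\big(\sqrt{1-\varepsilon^2}N+\varepsilon Z,N\big)\leq C\varepsilon^p(p-1)^{pq/2}.
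\]
Since $\varepsilon^4\leq Cq9^{-q}t$, the minimum of the right-hand side over $p$ is at most $Cq\,\Phi_q(t)$.
\end{proof}

\section{Application to Hermite variations of growing order}\label{s:app}

Let $(X_k)_{k\in\mathbb Z}$ be fractional Gaussian noise with Hurst index $H\in[\frac12,\frac34)$. Its covariance
\[
\rho(k)=\tfrac12\big(|k+1|^{2H}-2|k|^{2H}+|k-1|^{2H}\big)
\]
takes values in $[0,1]$, and $S=\sum_k\rho(k)^2$ is finite. Consider
\[
F_{n,q}=\frac1{\sigma\sqrt{q!}}\sum_{k=0}^{n-1}H_q(X_k),
\]
where $\sigma>0$ is chosen so that the variance is one. For fixed $q$, the exact rate in $n$ is known from \cite{BBNP,NP15}. Our results give the joint dependence on $n$ and $q$.

\begin{prop}
For $n\geq1$ and $q\geq4$, set
\[
r(n,q)=\frac{9^q}{q\,n}+\one_{\{q\text{ even}\}}\,\frac{8^{q/2}}{q^{3/4}\sqrt n}.
\]
Then $d_{TV}(F_{n,q},N)\leq C(H)\,r(n,q)$. If $n\geq130^q$, one also has $d_{Kol}(F_{n,q},N)\geq c(H)\,r(n,q)$.
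\end{prop}

\begin{proof}
In this proof constants may depend on $H$. Write $\rho_{ij}=\rho(i-j)$, with indices in $\{0,\dots,n-1\}$. First, $\sigma^2=\sum_{i,j}\rho_{ij}^q$ lies in $[n,Sn]$. The third cumulant vanishes for odd $q$. For even $q$, the diagram formula gives
\[
\kappa_3(F_{n,q})=\sigma^{-3}\binom q{q/2}^{3/2}\sum_{i,j,k}(\rho_{ij}\rho_{jk}\rho_{ki})^{q/2},
\]
and the sum lies in $[n,S^2n]$. The same formula gives
\[
\kappa_4(F_{n,q})=\sigma^{-4}\sum_{\substack{a+b+c=q\\ a,b,c<q}}\Big(\frac{q!}{a!\,b!\,c!}\Big)^2\sum_{i,j,k,l}(\rho_{ij}\rho_{kl})^a(\rho_{ik}\rho_{jl})^b(\rho_{il}\rho_{jk})^c.
\]
The inner sum is at least $n$. By symmetry we may assume $a\geq b\geq c$, so that $a\geq2$ and $b\geq1$. The inner sum is then at most
\[
n\sum_{s,t}\rho(s)^2\rho(t)^2\sum_v\rho(v)\rho(v+t-s)\leq S^3n.
\]
By Lemma \ref{l:ak} and Stirling's formula, $\kappa_4(F_{n,q})\asymp9^q/(qn)$ and $\M(F_{n,q})\asymp r(n,q)$. Theorem \ref{t:main} yields the upper bound.

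If $n\geq130^q$, then $\kappa_4(F_{n,q})\leq(9/130)^q$ for all $q\geq C(H)$. Since $\log(130/9)>8/3$, Theorem \ref{t:thr}(a) gives the lower bound for these $q$. The finitely many remaining orders are covered by Theorem \ref{t:main}.
\end{proof}

\end{document}
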